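\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\supp}{supp}

\title[Poisson brackets and the Mayer-Vietoris property]{Poisson brackets and the Mayer-Vietoris property for relative symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative Mayer-Vietoris theorem for the relative symplectic cohomology of arbitrary compact subsets of a closed symplectic manifold. Gluing is possible up to an energy inversely proportional to the size of certain Poisson brackets. The bound is independent of the number of subsets, and for two subsets we find the sharp one. As a consequence, the vanishing of Poisson brackets in Varolgunes' descent theorem can be replaced by their boundedness. Conversely, we show that a $C^1$ map is involutive if and only if the preimages of closed sets satisfy descent. Finally, for two domains with transverse boundaries, we show that coisotropy of the intersection of the boundaries is neither sufficient nor necessary for descent.
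\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

In \cite{V}, Varolgunes attached a module $SH_M(K)$ over the Novikov ring $\Lambda_{\geq 0}$ to each compact subset $K$ of a closed symplectic manifold $M$, and proved a local-to-global principle for these modules. Such a principle cannot hold for all covers, because the invariants of small balls are torsion and that of $M$ is not. The hypotheses in \cite{V} ask certain Poisson brackets to vanish, either identically or along a hypersurface.

Here we study how the principle depends on the size of the brackets. We also ask to what extent their vanishing is necessary.

\subsection{Relative symplectic cohomology}\label{srel}

Let $K_1,\ldots,K_n\subset M$ be compact, $n\geq 2$, and let $[n]=\{1,\ldots,n\}$. Put $K_I=\bigcap_{i\in I}K_i$ for non-empty $I\subset[n]$, and $K_\varnothing=\bigcup_i K_i$. The chain complexes $SC_M(K_I)$ which compute $SH_M(K_I)$ form a homotopy coherent cube, with total complex $SC_M(K_1,\ldots,K_n)$. The subsets are said to satisfy \textbf{descent} if this complex is acyclic. For $n=2$, descent gives the Mayer-Vietoris exact sequence
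$$\cdots\to SH_M(K_1\cup K_2)\to SH_M(K_1)\oplus SH_M(K_2)\to SH_M(K_1\cap K_2)\to\cdots.$$

Let us recall what is known. After a theorem of Cieliebak and Oancea for Liouville cobordisms \cite{CO}, Varolgunes established descent in two situations.
\begin{itemize}
\item (barriers, \cite[Theorems 1.3.2 and 4.5.2]{V}) $K_1$ and $K_2$ are compact domains whose boundaries meet transversally along $Z$, and the inclusion of $Z=Z\times\{0\}$ extends to an embedding of $Z\times[-\epsilon,\epsilon]$ which points out of both domains and makes every $Z\times\{a\}$ coisotropic. It is enough that $K_1,K_2$ have arbitrarily small neighborhoods of this kind.
\item (weak Poisson commutativity, \cite{V2}, extending \cite[Theorem 1.3.4]{V}) There are smooth functions $f_{i,1}<f_{i,2}<\cdots$ with $K_i=\bigcap_k\{f_{i,k}<0\}$ and $\{f_{i,k},f_{j,k}\}=0$ for all $i,j,k$.
\end{itemize}
To our knowledge these are the most general conditions available. Commutativity is the hypothesis under which descent is applied in \cite{DGPZ,MSV,DGZ}, and weak commutativity is the hypothesis of the recent descent theorem for Fukaya categories \cite{AGV}.

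\subsection{Mayer-Vietoris property}

For $0<E<\infty$ let $\Lambda_E=\Lambda_{\geq0}/\Lambda_{\geq E}$. We write $SH_M(K;E)$ and $SH_M(K_1,\ldots,K_n;E)$ for the homology of the above complexes tensored with $\Lambda_E$.

\begin{definition}
A \textbf{separating function} for compact sets $K\subset K'$ is a smooth $f:M\to\R$ with $f\leq 0$ on $K$ and $f\geq1$ outside $K'$.
\end{definition}

\begin{definition}
For smooth $f,g:M\to\R$, let $b_\pm(x,y)$ be the least non-negative upper bound of $\pm\{f,g\}$ on the set $\{f=x,\ g=y\}$. With the convention $1/0=\infty$, the \textbf{Poisson area} of $f$ and $g$ is
$$\mathcal A(f,g)=\iint_{(0,1)^2}\Big(\frac1{b_+}+\frac1{b_-}\Big)\,dx\,dy\in(0,\infty].$$
\end{definition}

Our main theorem makes no assumption on the subsets. Throughout, $\|\cdot\|$ is the uniform norm.

\begin{theorem}\label{tmain}
Let $K_i\subset K_i'$, $i\in[n]$, be compact subsets of $M$ with separating functions $f_i$, and let $\delta=\max_{i,j}\|\{f_i,f_j\}\|$. The restriction map
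$$SH_M(K_1',\ldots,K_n';E)\to SH_M(K_1,\ldots,K_n;E)$$
is zero in each of the following cases:
\begin{enumerate}
\item $E\leq 1/(2\delta)$;
\item $n=2$ and $E\leq\mathcal A(f_1,f_2)$, in particular $n=2$ and $E\leq 2/\delta$.
\end{enumerate}
Part (2) is sharp: for every $c>1$ there is an example with $n=2$ and $E<2c/\delta$ in which the map is non-zero.
\end{theorem}

Thus, modulo $T^E$, every \v Cech class of the cover $\{K_i'\}$ glues to a class on $\bigcup K_i$ once it is restricted to the sets $K_i$. Note that functions with a small bracket need not be close to commuting ones \cite{Bu}.

\begin{theorem}\label{tdescent}
(Mayer-Vietoris sequence) Compact subsets $K_1,\ldots,K_n$ satisfy descent in each of the following cases.
\begin{enumerate}
\item There is a constant $C$ such that all compact neighborhoods $K_i'$ of the $K_i$ admit separating functions with $\max_{i,j}\|\{f_i,f_j\}\|\leq C$.
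\item $n=2$, and there is a constant $c>0$ such that all compact neighborhoods $K_i'$ of the $K_i$ admit separating functions with $\mathcal A(f_1,f_2)\geq c$.
\item $n=2$, $K_1=\{f\leq0\}$ and $K_2=\{g\leq 0\}$ for smooth $f,g$, and $1/b_++1/b_-$ has infinite integral over $(0,\epsilon)^2$ for every $\epsilon>0$. This holds, for example, if $\{f,g\}\leq C(f^2+g^2)$.
\end{enumerate}
\end{theorem}

Weakly Poisson commuting sets satisfy (1) with $C=0$. Barriers give (2) with $\mathcal A=\infty$, see Section \ref{sbarriers}. The inequality in (3) becomes vacuous if $f^2+g^2$ is raised to any power less than one (Remark \ref{rpower}). For $n=2$, the infimum of the brackets in (1) is the invariant $pb_4$ of Buhovsky, Entov and Polterovich \cite{BEP}. The relation between that invariant and the travel times of Hamiltonian chords \cite{BEP,EP2} underlies our use of the brackets.

\subsection{Involutive maps}

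A $C^1$ map $\pi:M\to B$ to a smooth manifold is \textbf{involutive} if $\{u\circ\pi,v\circ\pi\}=0$ for all $u,v\in C^\infty(B)$. Following Cardin and Viterbo \cite{CV}, we call a continuous map \textbf{$C^0$-involutive} if it is a uniform limit of smooth maps $\pi_k$ with $\|\{u\circ\pi_k,v\circ\pi_k\}\|\to0$ for all $u,v\in C^\infty(B)$.

\begin{theorem}\label{tmaps}
If $\pi:M\to B$ is $C^0$-involutive, then the preimages of any finitely many closed subsets of $B$ satisfy descent. If $\pi$ is a $C^1$ map, the following are equivalent:
\begin{enumerate}
\item $\pi$ is involutive;
\item the preimages of any finitely many closed subsets satisfy descent;
\item the preimages of any two closed subsets satisfy descent.
\end{enumerate}
\end{theorem}

For smooth maps, the implication from (1) to (2) is \cite[Theorem 1.3.4]{V}.

\subsection{Domains with transverse boundaries}

One might hope that the barrier can simply be dropped from the theorem in \cite{V}, so that descent for two domains would be governed by coisotropy of $Z$ alone. This is false in both directions.

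\begin{theorem}\label{texamples}
Each of the following occurs for compact domains $K_1,K_2$ whose boundaries meet transversally along a non-empty submanifold $Z$.
\begin{enumerate}
\item In a closed $6$-manifold: Theorem \ref{tdescent}(3) applies, but the domains are not weakly Poisson commuting and do not have arbitrarily small neighborhoods with barriers.
\item In $(S^2)^d$, for any $d\geq2$: $Z$ is coisotropic, but there is no Mayer-Vietoris sequence, even over the Novikov field.
\item In a symplectic $4$-torus: $Z$ is symplectic, and descent holds.
\end{enumerate}
\end{theorem}

We do not obtain a necessary and sufficient condition for a single pair of subsets. We also do not know the best constant in Theorem \ref{tmain}(1) for $n\geq 3$.

\subsection{Outline of the paper}

In Section \ref{cprep}, we list the Floer theory that we take from \cite{V} and recast its zero energy argument in a form that is stable under perturbation. In Section \ref{cmv}, we prove the vanishing statements of Theorem \ref{tmain} and deduce Theorem \ref{tdescent}. The main point is that, modulo $T^E$, only the dynamics of Hamiltonians of height less than $E$ has to be controlled. Section \ref{cmaps} proves Theorem \ref{tmaps}. Section \ref{cex} contains the sharpness example and the proof of Theorem \ref{texamples}.

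\section{Floer theoretic preparations}\label{cprep}

\subsection{Conventions}

We use the conventions of \cite{V}, and the numbering of its arXiv version. The manifold $M$ is connected of dimension $2d$, $S^1=\R/\Z$, and $\omega(X_H,\cdot)=dH$. An \textbf{orbit} is a $1$-periodic orbit, contractible or not. Floer complexes are freely generated over $\Lambda_{\geq0}$ by the orbits. Floer solutions are counted virtually over $\Q$ \cite{P} and weighted by their topological energy. We put $\Lambda_\infty=\Lambda_{\geq0}$.

\subsection{Hamiltonian Floer theory}

\begin{definition}
An \textbf{$n$-system} is a family $\bH=(H_I)_{I\subset[n]}$ of lower semicontinuous functions $S^1\times M\to\R\cup\{\infty\}$ with $H_I\leq H_J$ for $I\subset J$. It is \textbf{non-degenerate} if all $H_I$ are smooth with non-degenerate orbits.
\end{definition}

Sums and inequalities of systems are taken member by member and pointwise. A $0$-system is a single function, and an $(n+1)$-system is a pair $(\bH,\bH')$ of $n$-systems with $\bH\leq\bH'$. We use the following facts.

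\begin{enumerate}
\item[(F1)] \cite[Sections 2.1 and 3.2]{V} A non-degenerate $n$-system extends to a monotone cube of Hamiltonians. After auxiliary choices this gives a cube of chain complexes, with iterated cone $C(\bH)=\bigoplus_I CF(H_I)$. The differential has components from $I$ to $J$ only if $I\subset J$, and along the edges these are continuation maps, up to sign. If $\bH\leq\bH'$ are non-degenerate, there is a chain map $C(\bH)\to C(\bH')$ whose cone is the complex of $(\bH,\bH')$. These maps are unique and compatible with composition up to homotopy. All of this is compatible with passing to faces of the cube.
\item[(F2)] (The energy inequality of \cite[Section 3.2]{V}, and \cite[Lemma 4.1.3]{V}.) A matrix coefficient of the differential of $C(\bH)$ can have valuation zero only if its input and output are the same loop. If $\gamma$ is an orbit of $H_I$, $j\notin I$, and $H_I=H_{I\cup\{j\}}$ near the graph of $\gamma$, then the coefficient from $\gamma$ to $\gamma$ along this edge has valuation zero.
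\item[(F3)] \cite[Section 3.3.3]{V} Let $m<0$ be a Morse function with rational Morse cochain complex $CM$, and let $a>0$ be small. For suitable choices, $q\mapsto T^{-am(q)/k}q$ identifies $CF(am/k)$, $k=1,2,\ldots$, with subcomplexes of $CM\otimes\Lambda_{>0}$, and the continuation maps with the inclusions.
\end{enumerate}

\subsection{Zero energy solutions}

\begin{definition}
A smooth $n$-system $\bH$ is \textbf{paired} if for every loop $\gamma:S^1\to M$ there is a $j\in[n]$ with the following property: whenever $\gamma$ is an orbit of $H_I$, we have $H_{I\cup\{j\}}=H_{I\setminus\{j\}}$ near the graph of $\gamma$.
\end{definition}

The next lemma is a variant of \cite[Proposition 4.1.1]{V}, with the same idea of proof.

\begin{lemma}\label{lzero}
If $\bH$ is non-degenerate and paired, then $C(\bH)\otimes\Lambda_E$ is acyclic for all $0<E\leq\infty$.
\end{lemma}

\begin{proof}
By \cite[Corollaries 2.3.2 and 2.3.6]{V}, it suffices to prove acyclicity after tensoring with the residue field $\Q$. By (F2) the complex then splits into summands indexed by loops $\gamma$. The summand of $\gamma$ has one generator for each $I$ such that $\gamma$ is an orbit of $H_I$. Let $j$ be as in the definition. The set of such $I$ is closed under adding and removing $j$. Filter the summand by $|I\setminus\{j\}|$. By (F2), the associated graded complex is a direct sum of cones of isomorphisms $\Q\to\Q$.
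\end{proof}

The system $(\bH,\bH)$ is paired. So the maps of (F1) from $\bH$ to itself are quasi-isomorphisms, and $H(C(\bH)\otimes\Lambda_E)$ is a well-defined functor on the partially ordered set of non-degenerate $n$-systems.

\subsection{Semicontinuous systems}

Let $\bH$ be any system. Every continuous system $\bG<\bH$ is dominated by a non-degenerate system that is still less than $\bH$. Indeed, $\bG+2\epsilon<\bH$ for some $\epsilon>0$. Apply one order preserving smoothing operator to all members of $\bG+\epsilon$, and then add one small generic function to all of them.

Applying this to maxima shows that the non-degenerate systems $\bG<\bH$ form a directed set. As in \cite{G,Mc} for a single Hamiltonian, we define
$$HF(\bH;E)=\varinjlim_{\bG<\bH}H(C(\bG)\otimes\Lambda_E).$$
An inequality $\bH\leq\bH'$ gives a map $HF(\bH;E)\to HF(\bH';E)$, compatibly with composition. We omit $E$ when it is fixed.

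For compact sets $K_1,\ldots,K_n$, let $\bK$ be the system whose $I$th member is $0$ on $K_I$ and $\infty$ elsewhere. The acceleration data of \cite[Section 3.4]{V} form a cofinal sequence below $\bK$. For $E<\infty$, tensoring with $\Lambda_E$ removes the completion, and the telescope computes the direct limit \cite[Lemmas 2.3.3 and 2.2.1]{V}. Hence
$$SH_M(K_1,\ldots,K_n;E)=HF(\bK;E),$$
and likewise for a single set. The restriction map in Theorem \ref{tmain} is the one induced by $\bK'\leq\bK$.

\begin{lemma}\label{lformal}
Fix $0<E\leq\infty$.
\begin{enumerate}
\item If $\bH$ is paired, or is a uniform limit of paired systems, then $HF(\bH)=0$.
\item For smooth $c:S^1\to\R$ there is a natural identification $HF(\bH+c)=HF(\bH)$. If $c\geq0$, it turns $HF(\bH)\to HF(\bH+c)$ into multiplication by $T^{\int c}$.
\item If $\bH\leq\bH'$, then $HF(\bH)\to HF(\bH')\to HF((\bH,\bH'))$ is part of an exact triangle.
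\item If $HF$ vanishes for all faces of $\bH$ parallel to a given face, then $HF(\bH)=0$.
\item There is a natural map $p:HF(\bH)\to HF(H_\varnothing)$. If $HF(H_I)\to HF(H_{I\cup\{1\}})$ is an isomorphism for all non-empty $I$, then the image of $p$ is the kernel of $HF(H_\varnothing)\to HF(H_{\{1\}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bH$ be paired. Choose functions $P_k<0$ tending to $0$ in $C^\infty$ such that the systems $\bH+P_k$ are non-degenerate. These systems are cofinal. We claim that they are paired for large $k$, so that Lemma \ref{lzero} applies.

Otherwise, take loops $\gamma_k$ violating the definition. After passing to a subsequence, the non-empty set $S$ of those $I$ for which $\gamma_k$ is an orbit of $H_I+P_k$ is independent of $k$, and $\gamma_k$ converges uniformly to a loop $\gamma$. This loop is an orbit of $H_I$ for all $I\in S$. The index $j$ that works for $\gamma$ then works for $\gamma_k$ when $k$ is large, a contradiction.

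If $\bH$ is a uniform limit of paired systems, we may subtract small constants to make them less than $\bH$. Every class of $HF(\bH)$ then comes from one of them.

(2) Adding $c(t)$ changes neither the Floer equations nor the energies in $C(\bG)$. For $c\geq0$, take a monotone $(n+1)$-cube of Hamiltonians from $\bG$ to itself and add $\varrho(x_{n+1})c(t)$, where $\varrho$ is a smooth step from $0$ to $1$. The equations are unchanged, and every solution that travels in the last direction gains energy $\int c$.

(3)--(5) A continuous system below a face of $\bH$ extends to a continuous system below $\bH$. Use the member at the largest vertex of the face contained in $I$ if there is one, and a very negative constant otherwise. So the faces of the systems $\bG<\bH$ are cofinal for the faces of $\bH$. Since direct limits are exact, (3) follows from the exact sequence of a cone, and (4) from the finite filtration of $C(\bG)$ by parallel faces.

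The map $p$ is induced by the quotient map $C(\bG)\to CF(G_\varnothing)$. This factors through the complex of the edge $(G_\varnothing,G_{\{1\}})$, and the kernel of the map to that complex is filtered by the other parallel edges. Under the hypothesis of (5), these edges are acyclic in the limit. Thus $HF(\bH)\cong HF((H_\varnothing,H_{\{1\}}))$, and we conclude by (3).
\end{proof}

\section{Mayer-Vietoris property}\label{cmv}

\subsection{Systems of finite height}

Let $K_i\subset K_i'$ be compact. A \textbf{system of height $e$} for these sets is a smooth time independent $n$-system $\bh$ such that, for every $I$, we have $0\leq h_I\leq e$, $h_I=0$ on $K_I$, and $h_I=e$ outside $K'_I$.

\begin{proposition}\label{pheight}
Assume that there is a paired system of height $e$ for every $0<e<E$. Then $HF(\bK';E)\to HF(\bK;E)$ is zero.
\end{proposition}

\begin{proof}
Let $\bG<\bK'$ be non-degenerate. Choose $0<\epsilon<E$ with $G_I<-\epsilon$ on $K_I'$ for all $I$. Choose smooth $w_I:M\to[0,\infty)$ with compact support in $M\setminus K_I'$ and $w_I>G_I+\epsilon$. The functions $W_I=\sum_{J\subset I}w_J$ form a system, with $\supp W_I\subset M\setminus K_I'$ and $\bG<\bW-\epsilon$. It therefore suffices to show that $HF(\bW-\epsilon)\to HF(\bK)$ is zero.

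Let $\bh$ be a paired system of height $e=E-\epsilon$. For each $I$, consider the $2$-system
$$\begin{matrix} h_I&\longrightarrow& e\\ \downarrow&&\downarrow\\ h_I+W_I&\longrightarrow& e+W_I.\end{matrix}$$
It is paired. For a loop that avoids $\supp W_I$ we use the vertical direction. On the open set $M\setminus K_I'$ we have $h_I=e$, so there each of the four Hamiltonian vector fields is $0$ or $X_{W_I}$. An orbit that meets $\supp W_I$ is therefore contained in it, and we use the horizontal direction.

These squares form an $(n+2)$-system, whose $HF$ vanishes by Lemma \ref{lformal}(1) and (4). By Lemma \ref{lformal}(3),
$$HF((\bh,e))\cong HF((\bh+\bW,e+\bW)).$$
The left side is zero, because $\bh$ and the constant $n$-system $e$ are both paired. Hence the second of the maps
$$HF(\bW-\epsilon)\to HF(\bh+\bW)\to HF(e+\bW)$$
is an isomorphism. Their composition is multiplication by $T^{e+\epsilon}=T^E=0$, so the first map is zero. Since $\bh+\bW\leq\bK$, we are done.
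\end{proof}

\begin{lemma}\label{lnak}
Assume that for some $E>0$ the map $HF(\bK';E)\to HF(\bK;E)$ is zero for all compact neighborhoods $K_i'$ of the $K_i$. Then $K_1,\ldots,K_n$ satisfy descent.
\end{lemma}

\begin{proof}
By compactness, a continuous system $\bG<\bK$ satisfies $\bG<\bK'$ when the neighborhoods are small. Hence $HF(\bK;E)=0$. The complex $SC_M(K_1,\ldots,K_n)$ is complete and torsion free, so its acyclicity modulo $T^E$ implies its acyclicity \cite[Lemma 2.3.5]{V}.
\end{proof}

\subsection{The proof of the main theorem}

By Proposition \ref{pheight}, we only have to construct paired systems. Sharpness is proved in Section \ref{ssharp}.

\begin{proof}[Proof of Theorem \ref{tmain}(1)]
Let $0<e<1/(2\delta)$. Choose $L>2e$ with $L\delta<1$, and then $\epsilon>0$ with
$$L(\tfrac12-2\epsilon)>e,\qquad \tfrac12L\delta+4\epsilon<\tfrac12.$$
On $\R^n$ define $k_\varnothing(x)=\min_i x_i$ and, for $I\neq\varnothing$,
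$$k_I(x)=\max\Big(\min_{i\in[n]}x_i,\ \max_{i\in I}x_i-\tfrac12\Big).$$
These functions increase with $I$ and are $1$-Lipschitz for the sup norm. Let $\tilde k_I$ be the convolution of $k_I$ with a fixed smooth probability density supported in $[-\epsilon,\epsilon]^n$. Then $\tilde k_I$ increases with $I$, $|\tilde k_I-k_I|\leq\epsilon$, and $\sum_i|\partial_i\tilde k_I|\leq1$.

Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,\epsilon]$, $\chi=e$ on $[\frac12-\epsilon,\infty)$ and $0\leq\chi'\leq L$. Put
$$h_I=\chi\big(\tilde k_I(f_1,\ldots,f_n)\big).$$
The function $k_I(f_1,\ldots,f_n)$ is at most $0$ on $K_I$ and at least $\frac12$ outside $K_I'$. So $\bh$ is a system of height $e$. Moreover $\|\{f_j,h_I\}\|\leq L\delta$ for all $j$ and $I$.

Given a loop $\gamma$, write $x_i(t)=f_i(\gamma(t))$ and choose $j$ with $x_j(0)=\min_ix_i(0)$. Suppose that $\gamma$ is an orbit of $h_I$. Since $x_j$ is $1$-periodic and $|\dot x_j|\leq L\delta$, we have $x_j(t)\leq x_j(0)+\frac12L\delta$. Since $\tilde k_I(x(t))$ is constant, we have $k_I(x(t))\geq x_j(0)-2\epsilon$. Together these give
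$$x_j(t)-\tfrac12<k_I(x(t))-2\epsilon .$$
At any point $x$ satisfying this open condition, $k_{I\cup\{j\}}$ and $k_{I\setminus\{j\}}$ agree on $x+[-\epsilon,\epsilon]^n$. Thus $h_{I\cup\{j\}}=h_{I\setminus\{j\}}$ near $\gamma$, and $\bh$ is paired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(2)]
Write $f=f_1$, $g=f_2$, and let $0<e<\mathcal A(f,g)$. As $M$ is compact, the functions $1/b_\pm$ are positive and lower semicontinuous. By Fatou's lemma, so is
$$\tau(x)=\int_\eta^{1-\eta}\Big(\frac1{b_+(x,y)}+\frac1{b_-(x,y)}\Big)dy.$$
We fix $0<\eta<\frac12$ so small that $\int_0^1\tau>e$. There is then a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=e$ on $[1,\infty)$ and $0\leq\chi'<\tau$. Put $F=\chi(f)$.

Let $\rho_0,\rho_1:\R\to[0,1]$ be smooth steps that rise from $0$ to $1$ on $[0,\eta]$ and on $[1-\eta,1]$, respectively. Define
\begin{align*}
h_\varnothing&=F\rho_0(g), & h_{\{1\}}&=F,\\
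h_{\{2\}}&=F\rho_0(g)+(e-F)\rho_1(g), & h_{\{1,2\}}&=F+(e-F)\rho_1(g).
\end{align*}
This is a system of height $e$. For a loop along which $g>\eta$ we can take $j=1$, and for a loop along which $g<1-\eta$ we can take $j=2$. To see that the system is paired, we show that no other loop $\gamma$ is an orbit of any $h_I$.

Such an orbit would contain two arcs in $\{\eta\leq g\leq1-\eta\}$, with disjoint interiors, on which $g$ goes from $\eta$ to $1-\eta$ and from $1-\eta$ to $\eta$. In this region $h_I=\chi(f)$. So $f$ is constant on each arc, and $\chi'(f)>0$ there. As $h_I$ is conserved and $\chi$ is monotone, $f$ has the same value $x$ on both arcs.

On one arc, the speed of $g$ in its direction of travel is at most $\chi'(x)b_+(x,g)$. On the other it is at most $\chi'(x)b_-(x,g)$. For any continuous function $\nu$ with $0\leq\nu\leq1/b_\pm(x,\cdot)$, integrating $\nu(g)\dot g$ shows that the corresponding arc takes time at least $\int_\eta^{1-\eta}\nu/\chi'(x)$. Taking suprema over $\nu$, the two arcs together take time at least $\tau(x)/\chi'(x)>1$. This is impossible.
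\end{proof}

\begin{proof}[Proof of Theorem \ref{tdescent}]
Parts (1) and (2) follow from Theorem \ref{tmain} and Lemma \ref{lnak}. In part (3), given neighborhoods $K_i'$, the functions $f/\epsilon$ and $g/\epsilon$ are separating for small $\epsilon$. A change of variables gives
$$\mathcal A(f/\epsilon,g/\epsilon)=\iint_{(0,\epsilon)^2}\Big(\frac1{b_+}+\frac1{b_-}\Big)dx\,dy=\infty,$$
where $b_\pm$ refer to $f$ and $g$. So (2) applies. Finally, $1/(x^2+y^2)$ has infinite integral over $(0,\epsilon)^2$.
\end{proof}

\subsection{Barriers}\label{sbarriers}

\begin{lemma}\label{lbarrier}
Two domains with a barrier can be written as $\{f\leq0\}$ and $\{g\leq0\}$, where $|\{f,g\}|\leq L|f-g|$ on $\{|f|,|g|\leq\epsilon\}$ for some $L,\epsilon>0$.
\end{lemma}

\begin{proof}
Start with defining functions for which $0$ is a regular value. Since the barrier points outward, near $Z$ they restrict to $Z\times\{a\}$ as $a$ times positive smooth functions. Dividing by positive extensions of these factors, we arrange that $f=g=a$ on $Z\times\{a\}$ for small $a$. Near $Z$ the map $(f,g)$ is a submersion, so the hypersurface $\{f=g\}$ coincides there with the barrier. The fibers $Z\times\{a\}$ are coisotropic, so $\{f,g\}$ vanishes on this hypersurface. Hence it is a smooth multiple of $f-g$ near $Z$.
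\end{proof}

Since $1/|x-y|$ is not integrable near the diagonal, $\mathcal A(f/\epsilon,g/\epsilon)=\infty$ for all small $\epsilon$. Thus Theorem \ref{tdescent}(2) contains \cite[Theorems 1.3.2 and 4.5.2]{V}. In the same way it contains \cite[Theorem 4.8.1]{V}, where the bracket vanishes over a curve in the plane, provided that $(f,g)$ is transverse to the curve.

\begin{remark}\label{rpower}
Some such proviso is needed. For any smooth $f,g$ and odd $k\geq3$, put
$$F=(f+g)^k+(f-g)^k,\qquad G=(f+g)^k-(f-g)^k.$$
Then $\{F\leq0\}=\{f\leq0\}$, $\{G\leq0\}=\{g\leq0\}$ and $\{F,G\}=4k^2(f^2-g^2)^{k-1}\{f,g\}$. This bracket always vanishes where $F=G$. It is also bounded by a multiple of $(F^2+G^2)^{1-1/k}$, so the exponent in Theorem \ref{tdescent}(3) cannot be lowered.
\end{remark}

\section{Involutive maps}\label{cmaps}

\subsection{Reduction to three subsets}

The converse part of Theorem \ref{tmaps} rests on the following statement.

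\begin{proposition}\label{pthree}
Let $f,g:M\to\R$ be $C^1$ functions with $f(z)=g(z)=0$ and $\{f,g\}(z)=1$ at some point $z$. Then the sets
$$K_1=\{f\leq0\},\qquad K_2=\{g\leq0\},\qquad K_3=\{f+g\geq0\}$$
do not satisfy descent.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tmaps}, assuming Proposition \ref{pthree}]
Let $\pi$ be $C^0$-involutive, and let $K_i'$ be compact neighborhoods of the preimages $K_i$ of closed sets. The compact sets $\pi(K_i)$ and $\pi(M\setminus\operatorname{int}K_i')$ are disjoint. Choose a smooth $u_i$ equal to $-1$ on the first and to $2$ on the second. For large $k$ the functions $u_i\circ\pi_k$ are separating, and their brackets have norm at most $1$. Theorem \ref{tdescent}(1) gives descent.

An involutive $C^1$ map is $C^0$-involutive, by smooth approximation in the $C^1$ topology. So (1) implies (2). Preimages of closed sets are closed under finite unions and intersections, so (2) and (3) are equivalent by \cite[Appendix B]{V}. If $\pi$ is not involutive, there are functions $f=u\circ\pi$ and $g=v\circ\pi$ as in Proposition \ref{pthree}, and (2) fails.
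\end{proof}

The three sets in Proposition \ref{pthree} cover $M$. We will show that, at low energy, the top cohomology class of $M$ lifts to $SH_M(K_1,K_2,K_3;E)$.

\subsection{Bumps}

Fix a Darboux ball centered at $z$. A \textbf{bump} is a function $\beta=\sigma(|\iota^{-1}|)$, extended by zero. Here $\iota$ is a smooth embedding of the closed unit ball of $\R^{2d}$ into the chart, and $\sigma$ is smooth, non-increasing, equal to $1$ on $[0,\frac12]$ and equal to $0$ near $1$. The images under $\iota$ of the unit ball, of the ball of radius $\frac12$ and of the origin are the \textbf{ball}, the \textbf{plateau} and the \textbf{center} of $\beta$. We write $\beta\prec\beta'$ if the ball of $\beta$ lies in the interior of the plateau of $\beta'$. We call $a\beta$ \textbf{slow} if $a>0$ and the Hessian of $a\beta$ in the chart has norm less than $1$.

Fix smooth functions $\tau_1,\ldots,\tau_5\geq0$ on $S^1$, each of integral one, supported in this order in disjoint closed subintervals of $(0,1)$. We require $\int|1-\tau_1|<\frac1{10}$. For functions $F_k$ on $M$ we write
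$$[F_1,F_2,F_3,F_4]=\sum_{k=1}^4\tau_k(t)F_k .$$
This Hamiltonian runs the time-one flows of $F_1,\ldots,F_4$ in succession.

\begin{lemma}\label{lbumps}
Let $\beta\prec\beta'$, with $a\beta$ and $a\beta'$ slow. Let $G\leq G'$ be Hamiltonians of the above form whose time-one maps are those of $a\beta$ and $a\beta'$. Assume that $G=G'$ near the graph of the trajectory of $G$ starting at $x$, whenever $x$ is the center of $\beta$ or lies outside the ball of $\beta'$. Then $HF(G;E)\to HF(G';E)$ is an isomorphism.
\end{lemma}

\begin{proof}
By the disc theorem \cite{Pa}, we can reparametrize the interior of the plateau of $\beta'$ so that both bumps are radial. So there is a smooth $m:M\to\R$ such that $\beta$ and $\beta'$ are non-decreasing functions of $m$, and the only critical point of $m$ in the ball of $\beta'$ is the center of $\beta$.

The time-one maps of $G+\lambda\tau_5m$ and $G'+\lambda\tau_5m$ are those of $a\beta+\lambda m$ and $a\beta'+\lambda m$. For small $\lambda>0$ the latter Hamiltonians have only constant orbits, by Yorke's bound \cite{Y}, and their critical points are those of $m$. Thus every orbit of $G+\lambda\tau_5m$ or $G'+\lambda\tau_5m$ is one of the trajectories in the statement. The $1$-system $(G,G')+\lambda\tau_5m$ is therefore paired. Let $\lambda\to0$ and apply Lemma \ref{lformal}(1) and (3).
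\end{proof}

By (F3), $HF(0;\infty)=H^*(M;\Q)\otimes\Lambda_{>0}$ and $HF(0;a)=H^*(M;\Q)\otimes\Lambda_{>0}/\Lambda_{>a}$. We make these identifications with the Morse function chosen in the next proof, and let $\mu$ be a generator of $H^{2d}(M;\Q)$.

\begin{lemma}\label{ltop}
There are $a_0>0$ and a neighborhood $U$ of $z$ with the following property. If $a<a_0$, the ball of $\beta$ lies in $U$, and $a\beta$ is slow, then $T^{a/2}\mu$ is in the kernel of $HF(0;a)\to HF(a\tau_1\beta;a)$.
\end{lemma}

\begin{proof}
Fix a bump $\beta'$ with center $z$, and let $U$ be the interior of its plateau. For small $a$ the function $a\beta'$ is slow. By Lemma \ref{lbumps}, it suffices to prove the claim for $\beta'$ in place of $\beta$.

Choose a Morse function $m$ with $-1<m<0$ whose only local maximum is $z$. We can arrange that $m(z)>-0.1$, and that $m<-0.9$ outside $U$ and at all other critical points. Since $M$ is orientable, the Morse complex splits as $\Q z\oplus C'$, and we may take $\mu=[z]$. For small $a$, (F3) identifies $CF(am)$ with $T^{-am(z)}\Lambda_{\geq0}z\oplus D$, where
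$$C'\otimes\Lambda_{\geq a}\subset D\subset C'\otimes\Lambda_{\geq0.9a}.$$
Consider the maps
$$HF(-a;\infty)\xrightarrow{\ j\ }H(CF(am))\xrightarrow{\ i\ }HF(0;\infty).$$
Their composition is $T^a$, by Lemma \ref{lformal}(2). A cycle of $D$ that is exact in $C'\otimes\Lambda_{>0}$ is exact in $C'\otimes\Lambda_{\geq0.9a}$, because $C'$ is defined over $\Q$. Hence $T^{0.1a}$ annihilates $\ker i$. The class $ij(T^{0.1a}\mu)=T^{1.1a}\mu$ lies in $T^a\operatorname{im}i$, because $m(z)>-0.1$. It follows that $j(T^{0.2a}\mu)$ is divisible by $T^a$.

Choose a smooth $c\geq a|1-\tau_1|+0.1a$ on $S^1$ with $\int c\leq0.3a$. Checking inside and outside $U$, we get $am<a\tau_1\beta'+c-a$. So the composition
$$HF(-a;\infty)\to HF(c-a;\infty)\to HF(a\tau_1\beta'+c-a;\infty)$$
factors through $j$. Its first arrow is $T^{\int c}$. Thus the image of $T^{a/2}\mu$ under $HF(0;\infty)\to HF(a\tau_1\beta';\infty)$ is divisible by $T^a$, and it vanishes with coefficients in $\Lambda_a$.
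\end{proof}

\subsection{Failure of descent}

The geometric input is that a thin neighborhood of a piece of a symplectic submanifold can be pushed off the submanifold with very little energy. This is a familiar source of flexibility in Hofer geometry, see \cite{Us}.

\begin{proof}[Proof of Proposition \ref{pthree}]
Choose the Darboux coordinates $(w,y)\in\R^2\times\R^{2d-2}$ so that $(f,g)=w+o(|(w,y)|)$. Let $\ell_1=w_1$, $\ell_2=w_2$, $\ell_3=-w_1-w_2$, and put $U_I=\bigcup_{i\in I}\{\ell_i>0\}$ for $I\neq\varnothing$. These open subsets of $\R^{2d}$ are connected, and $U_{[3]}=\{w\neq0\}$. We first build a $3$-system on $\R^{2d}$.

Choose bumps $\beta_{\{i\}}$ with disjoint balls contained in $U_{\{i\}}$. For $|I|=2$, choose a bump $\beta_I$ with ball in $U_I$ such that $\beta_{\{i\}}\prec\beta_I$ for $i\in I$. This is possible because $U_I$ is connected. Let $\beta$ be a bump depending only on $|w|^2+|y|^2$, with $\beta_I\prec\beta$ for all these $I$. Put $\beta_\varnothing=0$. Choose $a>0$ so that $a$ times each of these bumps is slow.

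Let $\kappa$ be a smooth function of $|w|^2$ with values in $[0,1]$, equal to $1$ near $w=0$ and supported in $|w|\leq\epsilon$. Let $\Theta$ be $2\epsilon w_1$ times a fixed compactly supported function that equals $1$ near $\supp\beta$, and let $\theta$ be its time-one map. For small $\epsilon$:
\begin{itemize}
\item $\kappa$ vanishes on the balls of the $\beta_I$;
\item $|\Theta|\leq a/100$;
\item $\theta$ translates $\supp\beta$ by $2\epsilon$ along the $w_2$-axis, so it moves $\supp(\kappa\beta)$ off $\{w=0\}$.
\end{itemize}
Define
\begin{align*}
H_I&=[\,a\beta_I,\ \Theta,\ 0,\ -\Theta\,]\qquad\text{for }|I|\leq2,\\
H_{[3]}&=[\,a(1-\kappa)\beta,\ \Theta,\ a(\kappa\beta)\circ\theta^{-1},\ -\Theta\,].
\end{align*}
This is a $3$-system. For $I\neq\varnothing$, the first and third entries of $H_I$ have compact support in $U_I$. For $|I|\leq2$, the time-one map of $H_I$ is that of $a\beta_I$. Since $\kappa$ and $\beta$ Poisson commute, the time-one map of $H_{[3]}$ is that of $a\beta$.

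Now replace each Hamiltonian $F$ by $r^2F(\cdot/r)$, each bump by its dilate, and $a$ by $r^2a$, keeping the notation. All the properties above, including slowness, are preserved. For small $r$ we get a system on $M$, and Lemma \ref{ltop} applies to $a\beta_{\{1\}}$. Since $(f,g)=w+o(|(w,y)|)$, the first and third entries of $H_I$ also vanish on $K_I$ for small $r$. With $c=\frac a{100}(\tau_2+\tau_4)$, we obtain
$$\bH-c\leq\bK,\qquad -2c\leq H_\varnothing-c,\qquad a\tau_1\beta_{\{1\}}-2c\leq H_{\{1\}}-c .$$

We now work with $E=a$. For $1\leq|I|\leq2$, Lemma \ref{lbumps} applies to $H_I\leq H_{[3]}$. Indeed, if $x$ is the center of $\beta_I$ or lies outside the ball of $\beta$, then the first entries agree and are constant near $x$, and the third entries vanish near $\theta(x)$. Hence $HF(H_I)\to HF(H_{[3]})$ is an isomorphism. It follows that $HF(H_I)\to HF(H_J)$ is an isomorphism whenever $\varnothing\neq I\subset J$.

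Let $\xi\in HF(H_\varnothing-c)$ be the image of $T^{a/2}\mu\in HF(-2c)$. By Lemma \ref{ltop} and the last inequality above, $\xi$ maps to zero in $HF(H_{\{1\}}-c)$. By Lemma \ref{lformal}(5), $\xi=p(\tilde\xi)$ for some $\tilde\xi\in HF(\bH-c)$.

As $K_\varnothing=M$, the map $p$ for $\bK$ takes values in $HF(0;a)$. It sends the image of $\tilde\xi$ in $HF(\bK)$ to
$$T^{a/2+2\int c}\mu=T^{0.54a}\mu\neq0 .$$
Thus $SH_M(K_1,K_2,K_3;a)\neq0$. An acyclic torsion free complex stays acyclic modulo $T^a$, so descent fails.
\end{proof}

\section{Examples}\label{cex}

\subsection{Sharpness}\label{ssharp}

We prove the last sentence of Theorem \ref{tmain}. Let $M$ be a surface of genus two containing a non-separating annulus $S^1_q\times(-2,2)_p$ with $\omega=dq\wedge dp$. Let $\alpha$ be the free homotopy class of the $q$-circle, and put $A_s=\{|p|\leq s\}$. All our complexes and maps split according to free homotopy classes. A superscript $\alpha$ denotes the corresponding summand.

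\begin{lemma}\label{lannulus}
For $E>1$ the restriction map $SH^\alpha_M(A_1;E)\to SH^\alpha_M(A_0;E)$ is non-zero.
\end{lemma}

\begin{proof}
Since $\omega$ vanishes on tori, loops in the class $\alpha$ have a single-valued action. In the annulus it is $\int H\,dt-\int p\,dq$, and topological energy is the difference of actions. Grade $T^\lambda\gamma$ by the action of $\gamma$ minus $\lambda$. The part of $CF^\alpha(H)\otimes\Lambda_E$ of grade $c$ is the usual Floer complex in the action window $[c,c+E)$. Choose $c<-1$ with $c+E>0$.

Let $\sigma$ be a smooth step rising from $0$ to $1$ on $[0,1]$, with $\sigma(\frac12)=\frac12$, $\sigma''>0$ on $(0,\frac12)$ and $\sigma''<0$ on $(\frac12,1)$. For $s\in[0,1]$ and large real $k$, put
$$H_{s,k}=k\,\sigma\big(k(|p|-s)\big)-1/k,$$
extended by a constant. These functions increase with $k$, decrease with $s$, and are cofinal for $A_s$.

The orbits in the class $\alpha$ are given by $\partial_pH_{s,k}=1$. They form two transversally non-degenerate circles of simple orbits. One has action in $[-s-2/k,-s-1/k]$, and the other has action at least $k/2-s-2/k$. So, for large $k$, the first lies in the interior of the window and the second lies above it.

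The Floer cohomology of $H_{s,k}$ in the window therefore has rank two \cite{CFHW,BO}. A monotone homotopy along which no action crosses the ends of the window induces an isomorphism, see \cite[Section 4]{BPS}. We apply this to changes of $k$ and of $s$, and pass to the limit in $k$.
\end{proof}

Given $\epsilon>0$, choose smooth functions with values in $[0,1]$ as follows.
\begin{itemize}
\item $\phi(p)$ and $\lambda(p)$ have support in $(-1,1)$, $\phi(0)=1$, $|\phi'|\leq1+\epsilon$, and $\lambda=1$ on $\supp\phi$.
\item $\psi(q)$ is $1$ near $0$ and $0$ near $\frac12$, and $|\psi'|\leq2(1+\epsilon)$.
\item $\kappa(q)$ is $0$ near $0$, and is $1$ wherever $\psi\neq1$.
\end{itemize}
Put $f_1=1-\kappa\phi$, $f_2=1-\psi\lambda$, $K_i=\{f_i=0\}$ and $K_i'=\supp(1-f_i)$. The $f_i$ are separating functions, and $\delta\leq\|\phi'\|\|\psi'\|\leq2(1+\epsilon)^2$. Also $A_0\subset K_\varnothing\subset K'_\varnothing\subset A_1$.

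For $I\neq\varnothing$ the set $K_I'$ lies in an open disc. Cofinal Hamiltonians that are constant outside this disc have only contractible orbits, so $SH^\alpha_M(K_I';E)=0$. By Lemma \ref{lformal}(5), applied to the $\alpha$ summand, $p:HF^\alpha(\bK';E)\to SH^\alpha_M(K'_\varnothing;E)$ is onto. By Lemma \ref{lannulus}, its composition with the restriction to $K_\varnothing$ is non-zero for $E>1$. This composition factors through the map in Theorem \ref{tmain}. That map is thus non-zero for every $E>1$, while $2/\delta\geq(1+\epsilon)^{-2}$. \qed

\subsection{Descent without barriers}

We prove Theorem \ref{texamples}(1). Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $M$ be the quotient of $\R_a\times(\R/2\pi\Z)_b\times T^2_q\times T^2_\eta$ by the map
$$(a,b,q,\eta)\mapsto(a+1,b,A^{-1}q,A\eta),$$
with $\omega=da\wedge db+\sum dq_k\wedge d\eta_k$. It projects to the mapping torus $N$ of $A$, which has coordinates $(a,\eta)$.

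Since $|\det(A-1)|=1$ and $|\det(A^2-1)|=5$, we have $H_1(N;\Z)=\Z$, and the flow of $\partial_a$ has two closed orbits $\Gamma,\Gamma'$ of minimal period two. They are homologous. The complex line bundle dual to $\Gamma-\Gamma'$ is thus trivial, and there is a smooth $w:N\to\mathbb C$, transverse to $0$, with zero set $\Gamma\cup\Gamma'$. Define
$$f+ig=e^{ib}w(a,\eta),\qquad K_1=\{f\leq0\},\qquad K_2=\{g\leq0\}.$$
Zero is a regular value of $(f,g)$. It is also a regular value of $f$ and of $g$, because $\partial_bf=-g$ and $\partial_bg=f$. So $K_1,K_2$ are domains with transverse boundaries. The function $\partial_aw$ vanishes on the zero set of $w$, and therefore
$$|\{f,g\}|=|\operatorname{Re}(\bar w\,\partial_aw)|\leq C|w|^2=C(f^2+g^2).$$
Hence Theorem \ref{tdescent}(3) applies. To exclude the earlier conditions we deform the symplectic form, a method from \cite{BEP}.

\begin{lemma}\label{lpb}
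There are open neighborhoods $V_i$ of $K_i$ with the following property. For any open neighborhoods $N_i$ of $K_i$, there is $c>0$ such that $\|\{F_1,F_2\}\|\geq c$ for all smooth $F_i:M\to[0,1]$ equal to $0$ on $N_i$ and to $1$ outside $V_i$.
\end{lemma}

\begin{proof}
Choose a flow line $a\mapsto(a,\eta_0)$ in the stable manifold of $\Gamma$, different from $\Gamma$. Along it, write $e^{ib}w=R(a)e^{i\vartheta}$ with $\vartheta=b+\arg w(a,\eta_0)$. Then $R>0$, and $R(a)\to0$ as $a\to\infty$. Put $V_1=\{f<R(0)/2\}$ and $V_2=\{g<R(0)/2\}$.

Pass to the covering space $\R^2_{a,b}\times T^2_q\times\R^2_\eta=\R^2\times T^*T^2$, with the zero section placed at a lift of $\eta_0$. Let $Q\subset\R^2$ be the region $\{0\leq a\leq a_1,\ 0\leq\vartheta\leq\pi/2\}$. Its boundary consists of the four consecutive arcs
$$\{a=0,\ \vartheta\leq\tfrac\pi4\},\quad\{a=0,\ \vartheta\geq\tfrac\pi4\},\quad\{\vartheta=\tfrac\pi2\}\cup\{a=a_1\},\quad\{\vartheta=0\}.$$
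For large $a_1$, their products with the zero section project into the open sets $M\setminus\overline{V_1}$, $M\setminus\overline{V_2}$, $N_1$ and $N_2$, respectively. Round the corners of $Q$, keeping this property, and consider the Lagrangian torus $L=\partial Q\times T^2$.

The map $(F_1,F_2)$ sends $L$ to the boundary of the unit square. So $F_1dF_2$ is closed on $L$. Its period is $\pm1$ on $\partial Q$ and $0$ on the loops in $T^2$. Let $\lambda$ be the standard primitive of $\omega$ on $\R^2\times T^*T^2$. Then $\lambda_s=\lambda-sF_1dF_2$ is exact on $L$ for some $s=s_0$ with $|s_0|=\operatorname{area}(Q)$.

Suppose that $\|\{F_1,F_2\}\|<1/\operatorname{area}(Q)$. The forms $\omega_s=\omega-s\,dF_1\wedge dF_2$ satisfy $\omega_s^3=(1\mp s\{F_1,F_2\})\omega^3$, so they are symplectic on $M$ for $|s|\leq|s_0|$. Define vector fields $X_s$ on $M$ by $\omega_s(X_s,\cdot)=F_1dF_2$, and lift their flow $\psi_s$ to the cover. By Cartan's formula, $\psi_s^*\lambda_s-\lambda$ is exact. Hence $\psi_{s_0}^{-1}(L)$ is a closed exact Lagrangian submanifold of $\R^2\times T^*T^2$. No such submanifold exists, by Gromov's theorem \cite{Gr}. So we can take $c=1/\operatorname{area}(Q)$.
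\end{proof}

If $K_1,K_2$ were weakly Poisson commuting, then $\{f_{i,k}\leq0\}\subset V_i$ for large $k$. Suitable functions of the $f_{i,k}$ would contradict Lemma \ref{lpb}.

Now suppose that there are domains $D_i$ with a barrier such that $K_i\subset\operatorname{int}D_i$ and $D_i\subset V_i$. Let $u,v$ be defining functions as in Lemma \ref{lbarrier}, with $\epsilon$ so small that $\{u\leq\epsilon\}\subset V_1$ and $\{v\leq\epsilon\}\subset V_2$. For $r>0$ let $\nu(x,y)=c_r((x-y)^2+r^2)^{-1/2}$, normalized to have integral one over $[0,\epsilon]^2$. Then $c_r\to0$ as $r\to0$. The Knothe map
$$\Psi_1=\int_0^x\!\!\int_0^\epsilon\nu(x',y')\,dy'dx',\qquad\Psi_2=\frac{\int_0^y\nu(x,y')\,dy'}{\int_0^\epsilon\nu(x,y')\,dy'}$$
has Jacobian $\nu$. Let $\chi$ be a smooth step rising from $0$ to $1$ on $[0,1]$, with $\chi'\leq2$. The functions $F_i=\chi(\Psi_i(u,v))$ vanish on $D_i$, equal $1$ outside $V_i$, and satisfy $\|\{F_1,F_2\}\|\leq4Lc_r$. For small $r$ this contradicts Lemma \ref{lpb}. \qed

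\subsection{A coisotropic intersection without descent}

We prove Theorem \ref{texamples}(2). Let $M=(S^2)^d$, $d\geq2$, with factors of equal area. Write the equator of the first sphere as a union of two arcs $\alpha_1,\alpha_2$ with common endpoints. Let $D_i\supset\alpha_i$ be open discs of less than half the total area.

Choose $\rho:S^2\to\R$, with $0$ a regular value, so that $\{\rho\leq0\}$ consists of two small discs in $D_1\cap D_2$ centered at the endpoints. The compact sets $\alpha_i\cap\{\rho\geq0\}$ are disjoint. So there are smooth $u_1,u_2:S^2\to\R$ with
$$\alpha_i\cap\{\rho\geq0\}\subset\{u_i\leq0\}\subset D_i,\qquad\max(u_1,u_2)>0.$$
Let $\eta$ be $\epsilon$ times the height function of the second sphere, and define
$$f+ig=(u_1+iu_2)(\rho+i\eta),\qquad K_1=\{f\leq0\},\qquad K_2=\{g\leq0\}.$$
Since $u_1+iu_2$ never vanishes, $(f,g)$ vanishes transversally along $Z=\{\rho=\eta=0\}$. This submanifold is coisotropic, because $\{\rho,\eta\}=0$.

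For small generic $\epsilon>0$, zero is a regular value of $f=u_1\rho-u_2\eta$. Indeed, at a zero with $u_2=0$ we have $u_1>0$, $\rho=0$ and $df=u_1d\rho-\eta\,du_2\neq0$. A zero with $u_2\neq0$ can be critical only if $\eta=\pm\epsilon$ is a critical value of $u_1\rho/u_2$, which Sard's theorem lets us avoid. The same argument applies to $g$. Hence $K_1,K_2$ are domains whose boundaries meet transversally along $Z$.

Outside $D_i$, the function $u_i\rho$ has a positive lower bound. So for small $\epsilon$ the domain $K_i$ lies in $D_i\times(S^2)^{d-1}$ and is displaceable. It follows that $SH_M\otimes\Lambda$ vanishes for $K_1$, $K_2$ and $K_1\cap K_2$, where $\Lambda$ is the Novikov field \cite{U,MSV}.

On the other hand, $K_1\cup K_2$ contains the product of the equators. There $(f,g)=(u_1\rho,u_2\rho)$. If $\rho\geq0$ then one of the $u_i$ is non-positive, and if $\rho<0$ then one of them is positive. The product of the equators is heavy \cite{EP}, and hence so is $K_1\cup K_2$. A compact set is heavy exactly when its relative symplectic cohomology over $\Lambda$ is non-zero \cite{MSV}. Thus $SH_M(K_1\cup K_2)\otimes\Lambda\neq0$, and no Mayer-Vietoris sequence exists. \qed

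\begin{remark}
For $d=2$, $Z$ consists of two Lagrangian tori. Their Lagrangian framing agrees with the framing given by the two boundaries, because $u_1+iu_2:S^2\to\mathbb C\setminus\{0\}$ is nullhomotopic. Yet there is no outward pointing barrier, since descent fails. So the framing criterion of \cite[Section 4.7]{V} has to be read as allowing a modification of the domains near $Z$.
\end{remark}

\subsection{A symplectic intersection with descent}

We prove Theorem \ref{texamples}(3), using an irrational torus as in Zehnder's examples \cite{Z}. Let $x,y$ be two of the coordinates on $T^4=\R^4/\Z^4$. For a generic constant symplectic form, $\{x,y\}\neq0$ and the plane spanned by $X_x$ and $X_y$ contains no non-zero integer vector. Let $|x|$ be the distance to $0$ in $\R/\Z$, let $u(y)=\frac18\sin2\pi y$, and put
$$K_1=\{|x|\leq\tfrac14+u(y)\},\qquad K_2=\{|x|\leq\tfrac14-u(y)\}.$$
The boundaries meet transversally along four fibers of $(x,y)$, which are symplectic.

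Choose a smooth $v(y)$ with $|u-v|\leq\epsilon$ and $uv\geq0$, which vanishes near the zeros of $u$. Put $v_\varnothing=|v|$, $v_{\{1\}}=v$, $v_{\{2\}}=-v$ and $v_{\{1,2\}}=-|v|$. Let $\sigma$ be a smooth step rising from $0$ to $e$ on $[\epsilon,2\epsilon]$, and define
$$h_I=\sigma\big(|x|-\tfrac14-v_I(y)\big).$$
Given $e>0$ and neighborhoods $K_i'$, this is a system of height $e$ when $\epsilon$ is small.

Along a non-constant trajectory of $h_I$, the derivative $\partial_xh_I$ is a non-zero constant. The displacement of the trajectory in $\R^4$ is therefore a non-zero linear combination of $X_x$ and $X_y$, so it never closes up. Thus all orbits are constant. Every point has a neighborhood on which $v\geq0$ or one on which $v\leq0$. We take $j=1$ in the first case and $j=2$ in the second. The system is paired, and descent follows from Proposition \ref{pheight} and Lemma \ref{lnak}. \qed

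\begin{thebibliography}{99}

\bibitem{AGV} M. Abouzaid, Y. Groman and U. Varolgunes. Fukaya category with supports. arXiv:2609.35565, 2026.

\bibitem{BPS} P. Biran, L. Polterovich and D. Salamon. Propagation in Hamiltonian dynamics and relative symplectic homology. \emph{Duke Math. J.}, 119:65--118, 2003.

\bibitem{BO} F. Bourgeois and A. Oancea. Symplectic homology, autonomous Hamiltonians, and Morse-Bott moduli spaces. \emph{Duke Math. J.}, 146:71--174, 2009.

\bibitem{Bu} L. Buhovsky. The gap between near commutativity and almost commutativity in symplectic category. arXiv:1303.1195, 2013.

\bibitem{BEP} L. Buhovsky, M. Entov and L. Polterovich. Poisson brackets and symplectic invariants. \emph{Selecta Math.}, 18:89--157, 2012.

\bibitem{CV} F. Cardin and C. Viterbo. Commuting Hamiltonians and Hamilton-Jacobi multi-time equations. \emph{Duke Math. J.}, 144:235--284, 2008.

\bibitem{CFHW} K. Cieliebak, A. Floer, H. Hofer and K. Wysocki. Applications of symplectic homology II: Stability of the action spectrum. \emph{Math. Z.}, 223:27--45, 1996.

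\bibitem{CO} K. Cieliebak and A. Oancea. Symplectic homology and the Eilenberg-Steenrod axioms. \emph{Algebr. Geom. Topol.}, 18:1953--2130, 2018.

\bibitem{DGPZ} A. Dickstein, Y. Ganor, L. Polterovich and F. Zapolsky. Symplectic topology and ideal-valued measures. arXiv:2107.10012, 2021.

\bibitem{DGZ} A. Dickstein, Y. Ganor and F. Zapolsky. Symplectophagy. arXiv:2610.24862, 2026.

\bibitem{EP} M. Entov and L. Polterovich. Rigid subsets of symplectic manifolds. \emph{Compos. Math.}, 145:773--826, 2009.

\bibitem{EP2} M. Entov and L. Polterovich. Lagrangian tetragons and instabilities in Hamiltonian dynamics. \emph{Nonlinearity}, 30:13--34, 2017.

\bibitem{G} Y. Groman. Floer theory and reduced cohomology on open manifolds. arXiv:1510.04265, 2015.

\bibitem{Gr} M. Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.}, 82:307--347, 1985.

\bibitem{MSV} C. Y. Mak, Y. Sun and U. Varolgunes. A characterization of heaviness in terms of relative symplectic cohomology. arXiv:2301.12625, 2023.

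\bibitem{Mc} M. McLean. Birational Calabi-Yau manifolds have the same small quantum products. arXiv:1806.01752, 2018.

\bibitem{Pa} R. Palais. Extending diffeomorphisms. \emph{Proc. Amer. Math. Soc.}, 11:274--277, 1960.

\bibitem{P} J. Pardon. An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves. \emph{Geom. Topol.}, 20:779--1034, 2016.

\bibitem{Us} M. Usher. Submanifolds and the Hofer norm. arXiv:1201.2926, 2012.

\bibitem{U} U. Varolgunes. \emph{Mayer-Vietoris property for relative symplectic cohomology}. PhD thesis, MIT, 2018.

\bibitem{V} U. Varolgunes. Mayer-Vietoris property for relative symplectic cohomology. \emph{Geom. Topol.}, 25:547--642, 2021. arXiv:1806.00684.

\bibitem{V2} U. Varolgunes. Descent with algebraic structures for symplectic cohomology. arXiv:2311.15934, 2023.

\bibitem{Y} J. A. Yorke. Periods of periodic solutions and the Lipschitz constant. \emph{Proc. Amer. Math. Soc.}, 22:509--512, 1969.

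\bibitem{Z} E. Zehnder. Remarks on periodic solutions on hypersurfaces. In \emph{Periodic solutions of Hamiltonian systems and related topics}, pages 267--279. Reidel, 1987.

\end{thebibliography}

\end{document}
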